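# Scheduling Matchings Online via Preferential Round-Robin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online weighted flow time when jobs are edges of a graph and the jobs that run together must form a matching. We show that this problem has no scalable algorithm. For every fixed speed strictly between $1$ and $10/9$, the optimal competitive ratio is $\Theta(\Delta)$, where $\Delta$ is the maximum degree. We also give a non-clairvoyant algorithm whose ratio is constant at speed $2+\varepsilon$, improving on the previous speed $4+\varepsilon$. Both of our algorithms blend round-robin with a priority order.

## 1 Introduction

A data transfer occupies its sender and its receiver at the same time. A switch or a reconfigurable network must therefore choose, at every moment, a matching among the waiting transfers. It makes this choice without knowing which transfers will arrive next, and often without knowing how long the current ones will take.

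Two lines of work address this uncertainty. Queueing theory assumes random arrivals and asks for stable queues. Competitive analysis allows arbitrary arrivals and compares the time that jobs spend in the system with the offline optimum. The latter comparison usually requires making the online algorithm somewhat faster than the optimum [14]. An algorithm is called *scalable* if speed $1+\varepsilon$ gives it a competitive ratio that depends only on $\varepsilon$, for every $\varepsilon>0$. Scalable algorithms exist for a single machine [14] and even for unrelated machines [2, 11], so it is natural to ask for one that handles a switch.

**Our problem.** In *graph scheduling*, jobs are edges of a multigraph and arrive over time. Preemption is allowed, and the goal is to minimize the total weighted flow time. A switch corresponds to a bipartite graph. An algorithm is *non-clairvoyant* if it learns the size of a job only when the job finishes.

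Dinitz and Moseley [5] showed that no constant ratio is possible at unit speed. They also gave a clairvoyant $(2+\varepsilon)$-speed $O(1/\varepsilon^2)$-competitive algorithm. Recently, Jäger, Lindermayr, and Zondervan [12] obtained the first non-clairvoyant algorithm with constant speed and constant ratio: Proportional Fairness is $(4+\varepsilon)$-speed $O(1/\varepsilon)$-competitive. To our knowledge, no fixed speed above $1$ had been ruled out, and the existence of a scalable algorithm was open.

**Main results.** Let $n$ be the number of jobs, and let $\Delta$ be the largest number of distinct neighbors of a vertex.

We settle the scalability question in the negative. At every fixed speed $s<10/9$, every randomized algorithm has competitive ratio $\Omega(\Delta)$, and also $n^{\Omega(1/\log\log n)}$ (Section 3). This holds for clairvoyant algorithms, unit weights, and bipartite graphs.

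We match the first bound with a deterministic non-clairvoyant algorithm that is $(1+\varepsilon)$-speed $O(\Delta/\varepsilon^2)$-competitive for arbitrary weights and graphs (Section 2.2). So for every fixed $s\in(1,10/9)$ the optimal ratio is $\Theta(\Delta)$, with or without randomization, clairvoyance, or weights.

We then remove the dependence on $\Delta$ at speed $2+\varepsilon$, where we obtain ratio $O(1/\varepsilon^2)$ (Section 2.3). This halves the speed required in [12] and matches the clairvoyant guarantee of [5]. We do not determine the exact speed at which constant ratios become possible. Our results place it between $10/9$ and $2$.

Our main subroutine resembles, and is named after, the *preferential round-robin* algorithm of Kumar, Purohit, and Svitkina [16], designed for one machine with predicted job sizes. It treats a schedule as a set of concurrent rates and uses a parameter $\lambda$ to blend a priority order with round-robin. Its analysis counts how much each job delays each other job. In our subroutine, a job's round-robin share sets a ceiling on its rate, whereas in [16] it sets a floor. The lower bound uses rate sharing against the algorithm. It forces half of the vertices to spend rate $1$ on urgent jobs, which leaves them rate $s-1$ for everything else.

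**Related work.** Graph scheduling is a case of polytope scheduling, introduced by Im, Kulkarni, and Munagala [10]. Chen, Im, and Petety [3] give scalable clairvoyant algorithms for several other classes of polytopes. Jahanjou, Rajaraman, and Stalfa [13] study response times on a switch with extra port capacity. Under random arrivals, maximum-weight matchings keep a switch stable at unit speed [17, 19], and maximal matchings do so at speed $2$ [4].

We borrow several ideas. Sharing a resource among the newest jobs is due to Edmonds and Pruhs [6]. Lemma 2.2 is a primal form of the dual-fitting arguments in [1, 11]. The lower bound combines the two-choice example from online matching [15] with graphs made of large induced matchings [18]. The hypercube is a known graph of this kind [8], and our second construction adapts those of Fischer et al. [7] and Goel, Kapralov, and Khanna [9].

## 2 Graph scheduling with extra speed

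Job $j$ has two distinct endpoints, a release time $r_j$, a size $p_j>0$, and a weight $w_j>0$. Its endpoints and weight are revealed at time $r_j$. Several jobs may have the same pair of endpoints. A set of jobs is a *matching* if no two of them share an endpoint, and the *matching polytope* is the convex hull of the indicator vectors of matchings.

A speed-$s$ schedule assigns rates $y_j(t)$ to the released, unfinished jobs so that $y(t)/s$ lies in the matching polytope. In particular, the rates at each vertex sum to at most $s$. Job $j$ finishes at the time $C_j$ when it has received $p_j$ units of work. The cost of the schedule is $\sum_j w_j(C_j-r_j)$.

Let $\mathsf{ALG}$ be the cost of the online algorithm at speed $s$. Let $\mathsf{OPT}$ be the optimal cost at speed $1$, attained with rates $y^*_j(t)$ and completion times $C_j^*$. The algorithm is *$s$-speed $c$-competitive* if $\mathbb E[\mathsf{ALG}]\le c\cdot\mathsf{OPT}$ on every instance.

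A job is *pending* if it has been released and the algorithm has not finished it. Let $W(t)$ be the total pending weight, so that $\mathsf{ALG}=\int W(t)\,dt$. We order the jobs by release time with a fixed rule for ties, and "newer" refers to this order.

### 2.1 Warmup: A preferential round-robin for matchings

We first show how to share one unit of time among a set $S$ of jobs. We view this unit as the interval $[0,1]$ and call its points *slots*. Let $\lambda\in(0,1)$ be a parameter.

> **Algorithm 1: Preferential round-robin on a set $S$.**
>
> For each $j\in S$, from newest to oldest:
> 1. Let $\pi_j$ be the total weight of the jobs in $S$ that share an endpoint with $j$ and are not newer than $j$. This includes $j$ itself.
> 2. Let $U_j$ be the set of slots not yet held by any job that shares an endpoint with $j$.
> 3. Set $x_j=\min\{|U_j|,\ w_j/(\lambda\pi_j)\}$, and let $j$ hold the leftmost part of $U_j$ of measure $x_j$.

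The quantity $\pi_j$ measures the weight that $j$ delays when it takes priority, and $w_j/\pi_j$ is its round-robin share among those jobs. Each job creates at most one new breakpoint in $[0,1]$, so the algorithm runs in polynomial time. It does not use job sizes.

**Lemma 2.1.** *The vector $x$ lies in the matching polytope, $x_j\pi_j\le w_j/\lambda$ for all $j\in S$, and*
$$\sum_{j\in S}x_j\pi_j\ \ge\ \frac1{1+\lambda}\sum_{j\in S}w_j .$$

*Proof.* The jobs holding a slot $z$ form a matching $M(z)$, and $x$ is the average of these matchings. The bound on $x_j\pi_j$ follows from step 3.

Let $Z=\sum_j x_j\pi_j$. Call $j$ *capped* if $x_j=w_j/(\lambda\pi_j)$. A capped job has $w_j=\lambda x_j\pi_j$, so the capped jobs have total weight at most $\lambda Z$.

An uncapped job $f$ takes all of $U_f$. Hence every slot $z$ is held either by $f$ or by a newer job that shares an endpoint with $f$. In both cases $w_f$ is counted in $\pi_j$ for some $j\in M(z)$. So for every $z$, the uncapped jobs have total weight at most $\sum_{j\in M(z)}\pi_j$. Averaging over $z$ bounds their weight by $Z$. The total weight of $S$ is therefore at most $(1+\lambda)Z$. ∎

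The next lemma explains the purpose of the ceiling. It lets us compare the delay caused by our rates with the delay that the optimal rates would cause.

**Lemma 2.2.** *Suppose that each job $j$ has a non-negative, non-increasing function $\pi_j(t)$ on $[r_j,\infty)$ that vanishes for $t\ge C_j$. If $y_j(t)\pi_j(t)\le\kappa w_j$ for all $j$ and $t$, then*
$$\int\sum_j y_j(t)\pi_j(t)\,dt\ \le\ \int\sum_j y^*_j(t)\pi_j(t)\,dt+\kappa\cdot\mathsf{OPT}.$$

*Proof.* Fix a job $j$ and a time $\tau\in[r_j,C^*_j]$. Before $\tau$, we have $y_j\pi_j\le\kappa w_j$. After $\tau$, we have $\pi_j(t)\le\pi_j(\tau)$, and the job receives at most $p_j$ work. Thus
$$\int y_j(t)\pi_j(t)\,dt\ \le\ \kappa w_j(C_j^*-r_j)+p_j\pi_j(\tau).$$
Average this inequality over $\tau$ with the probability density $y^*_j(\tau)/p_j$, and then sum over $j$. ∎

### 2.2 A scalable algorithm for bounded degree

For a pair $e$ of vertices, let $W_e(t)$ be the pending weight of the jobs whose endpoints are $e$. Our first algorithm chooses pairs by the maximum-weight rule of [17, 19] and runs preferential round-robin on each chosen pair.

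> **Algorithm 2: An algorithm for speeds above 1.**
>
> At every release and completion:
> 1. Find a set of disjoint pairs with the largest total weight $W_e(t)$.
> 2. Run Algorithm 1 on the set $S$ of pending jobs on these pairs.
> 3. Process each $j\in S$ at rate $s\,x_j$.

**Theorem 2.3.** *If $s>1+\lambda$, then the competitive ratio of Algorithm 2 is at most*
$$(\Delta+1)\,\frac{s(1+\lambda)}{\lambda(s-1-\lambda)}.$$
*In particular, with $\lambda=\varepsilon/(2+\varepsilon)$ it is $(1+\varepsilon)$-speed $\frac{2(1+\varepsilon)(2+\varepsilon)}{\varepsilon^2}(\Delta+1)$-competitive.*

*Proof.* For a pending job $j$, let $\pi_j(t)$ be the weight of the pending jobs that are on the same pair and are not newer than $j$. Set $\pi_j(t)=0$ once $j$ has finished. Later arrivals are newer than $j$, so this function is non-increasing. The chosen pairs are disjoint, so for $j\in S$ it equals the value $\pi_j$ computed by Algorithm 1.

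Let $\mu(t)$ be the total weight of the chosen pairs. Lemma 2.1 gives
$$y_j(t)\pi_j(t)\le \frac{s}{\lambda}\,w_j\qquad\text{and}\qquad\sum_j y_j(t)\pi_j(t)\ge\frac{s}{1+\lambda}\,\mu(t).$$

A job on the pair $e$ has $\pi_j(t)\le W_e(t)$, so every matching of jobs has total $\pi$-value at most $\mu(t)$. Since $y^*(t)$ is a convex combination of matchings, $\sum_j y^*_j(t)\pi_j(t)\le\mu(t)$. Lemma 2.2 now yields
$$\Big(\frac{s}{1+\lambda}-1\Big)\int\mu(t)\,dt\ \le\ \frac s\lambda\,\mathsf{OPT}.$$

By Vizing's theorem, the edges of a simple graph of maximum degree $\Delta$ can be partitioned into $\Delta+1$ matchings. Applied to the graph of pairs, this gives $W(t)\le(\Delta+1)\mu(t)$, and the first claim follows. For the stated parameters we have $s/(1+\lambda)=1+\varepsilon/2$, which gives the second. ∎

### 2.3 A constant-competitive algorithm

With more speed, preferential round-robin can be run on the whole graph.

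> **Algorithm 3: An algorithm for speeds above 2.**
>
> At every release and completion, run Algorithm 1 on the set of all pending jobs. Process each job $j$ at rate $s\,x_j$.

**Theorem 2.4.** *If $s>2(1+\lambda)$, then the competitive ratio of Algorithm 3 is at most*
$$\frac{s(1+\lambda)}{\lambda(s-2-2\lambda)}.$$
*In particular, with $\lambda=\varepsilon/(4+\varepsilon)$ it is $(2+\varepsilon)$-speed $\frac{2(2+\varepsilon)(4+\varepsilon)}{\varepsilon^2}$-competitive.*

*Proof.* Let $\pi_j(t)$ be the value computed by Algorithm 1 while $j$ is pending, and $0$ afterwards. It is non-increasing, as before. By Lemma 2.1, we have $y_j(t)\pi_j(t)\le sw_j/\lambda$ and $\sum_j y_j(t)\pi_j(t)\ge sW(t)/(1+\lambda)$.

Let $W_v(t)$ be the pending weight at vertex $v$. A job with endpoints $u$ and $v$ has $\pi_j(t)\le W_u(t)+W_v(t)$. Hence
$$\sum_j y^*_j(t)\pi_j(t)\ \le\ \sum_v W_v(t)\sum_{j\ni v}y^*_j(t)\ \le\ \sum_vW_v(t)\ =\ 2W(t).$$
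Lemma 2.2 gives $\big(\frac{s}{1+\lambda}-2\big)\mathsf{ALG}\le\frac s\lambda\,\mathsf{OPT}$, which is the first claim. For the stated parameters we have $s/(1+\lambda)=2+\varepsilon/2$, which gives the second. ∎

Thus $\lambda$ trades speed against competitive ratio. A small $\lambda$ brings the algorithm close to strict priority and the required speed close to $2$, at the price of a factor $1/\lambda$ in the ratio. At speed $4$, the algorithm is $12$-competitive.

### 2.4 Extensions

Suppose that each job occupies at most $r$ vertices. Then $\sum_vW_v(t)\le rW(t)$, and the rest of the proof of Theorem 2.4 is unchanged. For fixed $r$, Algorithm 3 is therefore $(r+\varepsilon)$-speed $O(1/\varepsilon^2)$-competitive.

Theorem 2.4 also extends to the model of [5], in which vertex $v$ can take part in $b_v$ jobs at once. Let $U_j$ consist of the slots in which every endpoint $v$ of $j$ has fewer than $b_v$ holders. Define
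$$\pi_j=w_j+\sum_{v\in j}\frac1{b_v}\cdot\big(\text{pending weight at $v$ that is not newer than $j$}\big).$$
In any slot, an uncapped job $f$ either holds the slot or has an endpoint $v$ with $b_v$ newer holders. In the second case each of these holders counts $w_f/b_v$. So Lemma 2.1 still holds, with matchings replaced by the new feasible sets.

The optimal rates now satisfy $\sum_jy_j^*\pi_j\le2W+\sum_jw_jy^*_j$. The last sum integrates to $\sum_jw_jp_j\le\mathsf{OPT}$. The ratio at speed $2+\varepsilon$ thus grows by only an additive $2/\varepsilon$.

## 3 A lower bound for small speeds

We now show that the factor $\Delta$ in Theorem 2.3 is necessary. We repeatedly offer the algorithm two matchings when it has time for little more than one. We then trap one of the two at random: from that point on, each of its edges has an endpoint that is busy with urgent jobs. The difficulty is to keep all earlier matchings trapped while leaving enough vertices free to repeat the offer.

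### 3.1 Warmup: The hypercube

Fix an integer $T\ge2$. Call a set $A\subseteq\{1,\dots,2T\}$ *admissible* if it is a singleton or has the form $\{2i-1,2i\}$.

A *$(T,\xi)$-system* consists of a bipartite graph on $N$ vertices, matchings $M_1,\dots,M_{2T}$ in this graph, and two vertex sets $F_A^0,F_A^1$ for each admissible $A$. They must have the following properties.

- **(P1)** For all $j$, $A$, and $b$, we have $|M_j|\ge(\frac12-\xi)N$ and $(\frac12-\xi)N\le|F^b_A|\le\frac N2$.
- **(P2)** If $j\in A$, then every edge of $M_j$ has both endpoints in $F_A^0$ or both endpoints in $F^1_A$.
- **(P3)** If $j\notin A$, then no edge of $M_j$ has both endpoints in $F^0_A$, and none has both endpoints in $F^1_A$.

**Lemma 3.1.** *A $(T,0)$-system exists for every $T\ge2$.*

*Proof.* Take the hypercube $\{0,1\}^{2T}$, and let $M_j$ consist of the edges that flip coordinate $j$. Let $F_A^b$ be the set of vertices whose coordinates outside $A$ sum to $b$ modulo $2$. Each $M_j$ is a perfect matching. Each $F_A^b$ contains half of the vertices, since some coordinate lies outside $A$. Flipping coordinate $j$ preserves the sum if $j\in A$ and changes it otherwise, which gives (P2) and (P3). ∎

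The hypercube is exponentially large in $T$. A small $\xi>0$ allows much smaller systems, as we prove in the Appendix.

**Lemma 3.2.** *Let $0<\xi\le1/16$. For every sufficiently large odd $d$, there is a $(T,\xi)$-system with $N=2(2d)^{d+1}$ and $T=\lfloor\frac12e^{\xi^2d/64}\rfloor$.*

### 3.2 A randomized hard instance

Fix a speed $s\in[1,10/9)$ and put $\gamma=10-9s$. Take a $(T,\xi)$-system with $\xi\le\gamma/16$, and let $K=\lceil2048\,T/\gamma\rceil$. Attach a private new neighbor $v'$ to each vertex $v$. The graph remains bipartite, and we will use at most $2T+1$ neighbors of any vertex. All jobs have weight $1$.

The instance has $T$ rounds, each made of four phases of length $1$. Round $i$ is as follows.

1. At its start, release a *large* job of size $1$ on every edge of $M_{2i-1}$ and of $M_{2i}$.
2. An independent fair coin names one of the indices $2i-1,2i$ as $a_i$ and the other as $c_i$. The large jobs of $M_{a_i}$ are called *trapped*.
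3. The *free sets* of the four phases are, in order,
$$F^0_{\{2i-1,2i\}},\qquad F^1_{\{2i-1,2i\}},\qquad F^0_{\{c_i\}},\qquad F^1_{\{c_i\}}.$$
4. In each phase, every vertex $v$ of the system outside the free set is *blocked*. It receives a *stream* of $K$ jobs of size $1/K$ on the edge $\{v,v'\}$. These are released at intervals of $1/K$, beginning at the start of the phase.

The coin of round $i$ has no effect on the input until the third phase of that round.

**Lemma 3.3.** *For every outcome of the coins, $\mathsf{OPT}\le8NT$.*

*Proof.* Run every stream job as soon as it is released. Each stream then has total flow time $1$, and there are at most $4NT$ streams.

By (P2), the jobs of $M_{a_i}$ can be run on free vertices during the first two phases of round $i$. Likewise, those of $M_{c_i}$ can be run during the last two phases. Each round has at most $N$ large jobs, and each of them has flow time at most $4$. ∎

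**Lemma 3.4.** *Every randomized clairvoyant algorithm with speed $s$ has $\mathbb E[\mathsf{ALG}]\ge\gamma NT^2/8$. The expectation is over the coins and the algorithm's own randomness.*

*Proof.* For a stream $\sigma$, let $X_\sigma$ be its unfinished work at the end of its phase, and let $X=\sum_\sigma X_\sigma$. We bound the cost of the streams and the cost of the trapped jobs in turn.

*(i) Streams.* All jobs of $\sigma$ share a vertex. So $\tau$ time units after its phase ends, the stream has at least $X_\sigma-s\tau$ work left, and hence at least $K(X_\sigma-s\tau)$ pending jobs. Integrating over $\tau\in[0,X_\sigma/s]$ shows that $\sigma$ costs at least $KX_\sigma^2/(2s)\ge KX_\sigma^2/4$.

There are at most $4NT$ streams, so the Cauchy–Schwarz inequality gives
$$X^2\ \le\ 4NT\sum_\sigma X_\sigma^2\ \le\ \frac{16NT}{K}\,\mathsf{ALG}.\tag{1}$$

*(ii) Trapped jobs.* Let $R_i$ be the unfinished work, at the end of round $i$, of the trapped jobs of rounds $1,\dots,i$. By (P1), these jobs have total size at least $i(\frac12-\xi)N$. We split the work they receive into two kinds.

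The first kind is done while both endpoints of the job are free. By (P3), a trapped job of round $\ell$ can receive such work only in the first two phases of round $\ell$. In each of these phases, the jobs inside the free set $F$ receive at most $s|F|/2\le sN/4$ work in total. So $M_{2\ell-1}$ and $M_{2\ell}$ together receive at most $sN/2$ work of this kind in the two phases. The two amounts are independent of the coin of round $\ell$. Hence the trapped matching receives at most $sN/4$ in expectation.

The second kind is done while some endpoint is blocked. A vertex blocked by the stream $\sigma$ spends $1-X_\sigma$ on that stream during the phase. This leaves it at most $s-1+X_\sigma$ for large jobs. At most $(\frac12+\xi)N$ vertices are blocked in each phase. So the work of the second kind in rounds $1,\dots,i$ is at most $4i(\frac12+\xi)N(s-1)+X$.

Combining these bounds,
$$
\begin{aligned}
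\mathbb E[R_i]\ &\ge\ iN\Big(\frac12-\xi-\frac s4-(2+4\xi)(s-1)\Big)-\mathbb E[X]\\
&=\ iN\Big(\frac\gamma4-\xi(4s-3)\Big)-\mathbb E[X]\ \ge\ \frac{\gamma iN}{8}-\mathbb E[X],
\end{aligned}
$$
where the last step uses $4s-3<2$ and $\xi\le\gamma/16$.

The jobs counted in $R_i$ have size $1$ and are all released by the start of round $i$. So at least $R_i$ jobs are pending throughout that round, which has length $4$. Therefore
$$\mathbb E[\mathsf{ALG}]\ \ge\ 4\sum_{i=1}^T\mathbb E[R_i]\ \ge\ \frac{\gamma NT^2}{4}-4T\,\mathbb E[X].\tag{2}$$

Now suppose that $\mathbb E[\mathsf{ALG}]<\gamma NT^2/8$. Then (2) gives $\mathbb E[X]>\gamma NT/32$. But (1) and the choice of $K$ give
$$\mathbb E[X]^2\ \le\ \mathbb E[X^2]\ <\ \frac{2\gamma N^2T^3}{K}\ \le\ \Big(\frac{\gamma NT}{32}\Big)^2,$$
which is a contradiction. ∎

Finally, we apply these bounds to our two systems.

**Theorem 3.5.** *Fix $s\in[1,10/9)$. Every randomized clairvoyant $s$-speed algorithm has the following lower bounds on its competitive ratio, even for unit weights and bipartite graphs.*

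*(i) For every $\Delta\ge5$, its ratio on graphs of maximum degree at most $\Delta$ is at least $\frac{10-9s}{64}\lfloor\frac{\Delta-1}2\rfloor$.*

*(ii) For infinitely many $n$, its ratio on instances with at most $n$ jobs is $n^{\Omega(1/\log\log n)}$.*

*In particular, graph scheduling has no scalable algorithm.*

*Proof.* By Lemmas 3.3 and 3.4, some outcome of the coins gives a fixed instance on which $\mathbb E[\mathsf{ALG}]\ge\frac{\gamma T}{64}\,\mathsf{OPT}$.

For (i), use Lemma 3.1 with $T=\lfloor(\Delta-1)/2\rfloor$.

For (ii), use Lemma 3.2 with $\xi=\gamma/16$. The instance has at most $n=NT+4NTK$ jobs. Since $s$ is fixed, $\log n=\Theta(d\log d)$ and $\log T=\Theta(d)$. Hence $\log T=\Theta(\log n/\log\log n)$. ∎

Together, Theorems 2.3 and 3.5 show that the optimal competitive ratio is $\Theta(\Delta)$ for every fixed $s\in(1,10/9)$.

### 3.3 Extensions

The lower bound also holds for weighted packets of equal size. Replace each large job by $K$ jobs of size $1/K$ and weight $1/K$. The schedule in Lemma 3.3 costs no more than before. The only property of large jobs used in Lemma 3.4 is that their pending weight is at least their unfinished work, and this is still true. Scaling time by $K$ gives unit packets with integer release times and only two distinct weights.

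## 4 Conclusions

We showed that a small amount of extra speed does not suffice for flow time on a switch, and we determined the optimal dependence on the degree for speeds between $1$ and $10/9$. We also showed that speed $2+\varepsilon$ suffices for a constant ratio, even when job sizes are unknown. The main remaining question is where the threshold lies in $[10/9,2]$, and whether it depends on clairvoyance. It would also be interesting to know whether unweighted unit packets admit a scalable algorithm, since our instances need either two sizes or two weights.

## A Deferred Proofs

We replace the coordinate directions of the hypercube by nearly orthogonal vectors.

*Proof of Lemma 3.2.* Let $h=\lfloor\xi d/4\rfloor$, and draw $u_1,\dots,u_{2T}$ independently and uniformly from $\{-1,1\}^d$. For $i\ne j$, Hoeffding's inequality gives
$$\Pr\big[\,|\langle u_i,u_j\rangle|>\xi d/4\,\big]\le2e^{-\xi^2d/32}.$$
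There are fewer than $2T^2$ pairs, and $4T^2\le e^{\xi^2d/32}$. We can therefore fix the vectors so that $|\langle u_i,u_j\rangle|\le h$ for all $i\ne j$.

Let $G=\mathbb Z_{2d}^{\,d+1}$, and let the vertex set be $G\times\{0,1\}$. Put $g_j=(u_j,1)\in G$. Let $\widetilde M_j$ be the perfect matching that joins $(x,0)$ to $(x+g_j,1)$ for every $x\in G$.

For each admissible $A$, define a homomorphism $\varphi_A:G\to\mathbb Z_{2d}$ by
$$\varphi_A(x)=\Big\langle\Big(\sum_{i\in A}u_i,\ d\Big),\ x\Big\rangle \bmod 2d .$$
If $|A|=1$, its image contains $1$. If $|A|=2$, the two vectors agree in some coordinate because $h<d$. The image then contains $2$ and the odd number $d$. In both cases $\varphi_A$ is onto, so it takes every value equally often.

We have $\varphi_A(g_j)=d+\sum_{i\in A}\langle u_i,u_j\rangle$. Hence, modulo $2d$,
$$\varphi_A(g_j)\in[-h,h]\ \text{ if } j\in A,\qquad\varphi_A(g_j)\in[d-2h,\,d+2h]\ \text{ if } j\notin A.\tag{3}$$

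Let $F_A^b$ consist of the vertices $(x,0)$ and $(x,1)$ with $\varphi_A(x)\in bd+\{0,\dots,d-2h-1\}$. Then $|F_A^b|=(\frac12-\frac hd)N$, which is within the range required by (P1).

Two values of $\varphi_A$ on $F_A^b$ are at cyclic distance less than $d-2h$. For $j\notin A$, (3) shows that the values at the two ends of an edge of $\widetilde M_j$ are at cyclic distance at least $d-2h$. So (P3) holds for $\widetilde M_j$ and for every subset of it.

For $j\in A$, (3) shows that the edge of $\widetilde M_j$ at $(x,0)$ lies inside $F_A^b$ whenever $\varphi_A(x)\in bd+\{h,\dots,d-3h-1\}$. The cases $b=0$ and $b=1$ together cover a fraction $1-4h/d\ge1-\xi$ of $\widetilde M_j$.

Each index $j$ belongs to exactly two admissible sets. Let $M_j$ consist of the edges of $\widetilde M_j$ that are covered for both of them. Then (P2) holds, and $|M_j|\ge(1-2\xi)N/2$, which completes the proof of (P1). ∎
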